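# Two problems of Baumgartner on ordinal ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that there is no strict $J_{\omega^\alpha}$-ultrafilter for any countable limit ordinal $\alpha$. This answers a question of Baumgartner (1995), previously settled only for $\alpha=\omega$. Under CH we construct a proper $\omega^{\omega+\omega}$-ultrafilter with no proper $\omega^\omega$-ultrafilter below it in the Rudin–Keisler order. This answers a second question of Baumgartner, left open by Laflamme (1996). More generally, we determine under CH the limit levels at which all smaller infinite levels can be bypassed. The main constructions adapt Kurilić's fusion for copies of scattered linear orders.

## 1. Introduction

All ultrafilters are on countable sets, and $\operatorname{ot}$ denotes order type. Let $U$ be an ultrafilter on $X$, and let $f$ map $X$ into a well-order. The least value of $\operatorname{ot}f[A]$ for $A\in U$ is a power of $\omega$, since $U$ selects one summand of a Cantor normal form. Define the *rank* of $f$ and the *height* of $U$ by

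$$\min_{A\in U}\operatorname{ot}f[A]=\omega^{\operatorname{rk}_U(f)},\qquad \operatorname{ht}(U)=\sup\{\operatorname{rk}_U(f): f\colon X\to\omega_1\}.$$

A *predecessor* of $U$ is a Rudin–Keisler image $\pi(U)$. Since $\operatorname{rk}_{\pi(U)}(a)=\operatorname{rk}_U(a\circ\pi)$, its height is at most $\operatorname{ht}(U)$.

For $\alpha<\omega_1$, the ultrafilters of height $\alpha$ are Baumgartner's *proper $\omega^\alpha$-ultrafilters* [1]. A *$J_{\omega^\alpha}$-ultrafilter* is one for which every map has rank less than $\alpha$. It is *strict* if $\alpha$ is least with this property. Baumgartner proved that the ultrafilters of height $1$ are the P-points, and that every countable height occurs if a P-point exists [1, Theorems 4.1 and 4.2].

**Problem 1** ([1, §4]). For a countable limit ordinal $\alpha$, is there a strict $J_{\omega^\alpha}$-ultrafilter, even assuming CH or MA?

Laflamme obtained restrictions on a possible example for $\alpha=\omega$ [4, §3]. Starosolski proved in ZFC that there is none for $\alpha=\omega$ [6], and restated the problem for $\omega<\alpha<\omega_1$ in [7].

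**Problem 2** (Baumgartner; see [4, Open Problem 3]). Does every ultrafilter of height $\omega+\omega$ have a predecessor of height $\omega$?

Laflamme observed that there is always a nonprincipal predecessor of height at most $\omega$. Under CH he constructed an ultrafilter of height $\omega$ whose only nonprincipal strict predecessor is selective, and another whose nonprincipal predecessors all have height $\omega$ [4, Theorems 3.3 and 3.4].

To my knowledge, these are the best previous results on the two problems. We settle both.

**Theorem A (ZFC).** For every ultrafilter $U$ on $\omega$ and all maps $f_n\colon\omega\to\omega_1$ $(n<\omega)$, there is $g\colon\omega\to\omega_1$ with
$$\operatorname{rk}_U(g)\ge\sup_n\operatorname{rk}_U(f_n).$$
Hence a countable height is always attained, and there is no strict $J_{\omega^\alpha}$-ultrafilter for any countable limit $\alpha$.

Thus, if a P-point exists and $0<\alpha<\omega_1$, strict $J_{\omega^\alpha}$-ultrafilters exist exactly when $\alpha$ is a successor.

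**Theorem B.** Let $\alpha=\delta_1+\dots+\delta_m$ be a countable limit ordinal, where $\delta_1\ge\dots\ge\delta_m$ are powers of $\omega$.

1. (CH) If $m\le2$, there is an ultrafilter of height $\alpha$ each of whose nonprincipal predecessors is selective or has height $\alpha$.
2. (ZFC) If $m\ge3$, every ultrafilter of height $\alpha$ has a predecessor $V$ with $\omega\le\operatorname{ht}(V)<\alpha$.

The case $\alpha=\omega$ of (1) is Laflamme's Theorem 3.3.

**Corollary C.** The answer to Problem 2 is negative under CH, and positive (possibly vacuously) if there are no P-points. It is therefore independent of ZFC.

### Method

Kurilić [3] proves that the poset of copies of a countable scattered linear order has a $\sigma$-closed separative quotient. His central step, Proposition 3.1, treats an indecomposable order as an $\omega$-sum. It characterizes copies by requirements that can be met arbitrarily far out in the sum. It then diagonalizes by meeting the first $k$ requirements on the $k$-th piece.

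For Theorem A we apply this diagonalization to maps. Starosolski also diagonalizes, after amalgamating trees of finite rank. We amalgamate in a product of compact spaces, which works at every rank.

For Theorem B we extend Kurilić's characterization and fusion to copies carrying countably many side conditions. Countable side conditions also appear in Laflamme's proof of his Theorem 3.4. Shrinking sets towards limit points, as in Lemma 5 below, is a device from [1, §2].

We use throughout that $\omega^\xi$ is *indivisible*: in each finite partition of it, some piece has type $\omega^\xi$.

## 2. Order type and Cantor–Bendixson rank

For a nonempty countable compact metric space $Z$, let $\operatorname{cb}(Z)$ be the largest $\xi$ for which the Cantor–Bendixson derivative $Z^{(\xi)}$ is nonempty. By the Mazurkiewicz–Sierpiński theorem [5], every such space is homeomorphic to a countable successor ordinal. For nonempty $E\subseteq Z$ put $r(E)=\operatorname{cb}(\overline E)$. This is monotone in $E$. The following facts are standard.

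**Lemma 1.**

(a) If $\theta<\omega_1$ and $\emptyset\ne E\subseteq\theta+1$, then $r(E)=\xi$ if and only if $\omega^\xi\le\operatorname{ot}E<\omega^{\xi+1}$.

(b) If $\varphi\colon Z\to Y$ is a continuous surjection of nonempty countable compact metric spaces, then $\operatorname{cb}(Y)\le\operatorname{cb}(Z)$.

(c) Let $Z_k$ $(k<\omega)$ be nonempty countable compact subsets of a metric space. Suppose that every neighbourhood of a point $p$ contains all but finitely many $Z_k$. Then $Z=\{p\}\cup\bigcup_kZ_k$ is countable and compact. If $\operatorname{cb}(Z_k)<\sigma$ for all $k$, then $\operatorname{cb}(Z)\le\sigma$.

(d) Let $E_k$ be nonempty subsets of a countable compact metric space, with diameters tending to $0$ and $r(E_k)<\sigma$. Then $r(\bigcup_{k\in I}E_k)\le\sigma$ for some infinite $I\subseteq\omega$.

*Proof.* (a) Each point of $\overline E\setminus E$ is either the maximum of $\overline E$ or is immediately followed in $\overline E$ by a point of $E$. Hence
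$$\operatorname{ot}E\le\operatorname{ot}\overline E\le2\cdot\operatorname{ot}E+1,$$
so both types lie in the same interval $[\omega^\xi,\omega^{\xi+1})$. The closed set $\overline E$ is homeomorphic to its order type. A successor ordinal in that interval has Cantor–Bendixson rank $\xi$.

(b) We show $Y^{(\xi)}\subseteq\varphi[Z^{(\xi)}]$ by induction. At a successor step, lift a convergent sequence of distinct points and take an accumulation point of the lifts. At a limit step, use compactness of the fibres.

(c) One member of any open cover contains $p$ and almost all $Z_k$, so $Z$ is compact. Each point other than $p$ has a neighbourhood that omits $p$ and meets only finitely many $Z_k$. Derivatives are local and commute with finite unions of closed sets. Thus $Z^{(\sigma)}\subseteq\{p\}$.

(d) Choose $p_k\in E_k$, pass to a convergent subsequence, and apply (c) to the corresponding sets $\overline{E_k}$. ∎

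## 3. Proof of Theorem A

For principal $U$ all ranks are $0$, so assume that $U$ is nonprincipal. Choose a countable successor ordinal $K_n$ containing the range of $f_n$, and a compatible metric $d_n$ on $K_n$. Let $p_n\in K_n$ be the $U$-limit of $f_n$, and let $p=(p_n)_n\in\prod_nK_n$.

Put $A_0=\omega$ and, for $k\ge1$,
$$A_k=\{x\ge k: d_n(f_n(x),p_n)<1/k\text{ for all }n<k\}.$$
These sets belong to $U$, decrease, and have empty intersection. Define $G\colon\omega\to\prod_nK_n$ by recording the first $k$ maps on the $k$-th piece:
$$G(x)=(f_0(x),\dots,f_{k-1}(x),p_k,p_{k+1},\dots)\qquad(x\in A_k\setminus A_{k+1}).$$

Let $Z_0=\{p\}$ and, for $k\ge1$,
$$Z_k=\{y: d_n(y_n,p_n)\le1/k\text{ for }n<k,\ \ y_n=p_n\text{ for }n\ge k\}.$$
Each $Z_k$ is countable and compact, and every neighbourhood of $p$ contains almost all of them. By Lemma 1(c), $Z=\bigcup_kZ_k$ is countable and compact. It contains the range of $G$. Fix a homeomorphism $e$ from $Z$ onto a countable successor ordinal, and put $g=e\circ G$.

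Let $A\in U$ and $n<\omega$. On $A_{n+1}$, the $n$-th coordinate of $G$ equals $f_n$. So the $n$-th projection maps $\overline{G[A]}$ onto a compact set containing $f_n[A\cap A_{n+1}]$. By Lemma 1(a) and (b),
$$r(g[A])=r(G[A])\ge r(f_n[A\cap A_{n+1}])\ge\operatorname{rk}_U(f_n).$$
By Lemma 1(a) again, $\operatorname{ot}g[A]\ge\omega^{\operatorname{rk}_U(f_n)}$. As $A$ and $n$ were arbitrary, $\operatorname{rk}_U(g)\ge\sup_n\operatorname{rk}_U(f_n)$.

If $\operatorname{ht}(U)<\omega_1$, choose the $f_n$ so that their ranks have supremum $\operatorname{ht}(U)$. Then $g$ attains the height. For limit $\alpha$, a strict $J_{\omega^\alpha}$-ultrafilter would have height $\alpha$ without attaining it, so none exists. ∎

## 4. Proof of Theorem B(1)

By Laflamme's theorem we may assume $\alpha>\omega$. Then
$$\alpha=\delta+\varepsilon,$$
where $\delta$ and $\varepsilon$ are infinite countable powers of $\omega$. (If $m=1$, take $\delta=\omega$ and $\varepsilon=\alpha$.) For Problem 2 the relevant case is $\delta=\varepsilon=\omega$.

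Fix $\varepsilon_0<\varepsilon_1<\cdots$ cofinal in $\varepsilon$. Write
$$X=\omega^\alpha=X_0+X_1+\cdots,\qquad\operatorname{ot}X_i=\omega^{\delta+\varepsilon_i},$$
and let $q(x)=i$ for $x\in X_i$. Write $B\subseteq^*A$ if $B\setminus A$ is bounded in $X$. For sets of ordinals, $E<E'$ means that every element of $E$ is below every element of $E'$.

### 4.1 Copies with side conditions

A *list* is a sequence $\mathbf f=(f_\nu)_{\nu<\mu}$ of maps $X\to\omega_1$, where $1\le\mu<\omega_1$ and $f_0$ is the identity. It records maps that are to have rank $\alpha$ in the final ultrafilter.

Fix a list. For finite $F\subseteq\mu$, $\xi<\delta$ and $\eta<\varepsilon$, define the following properties of a set $C\subseteq X$.

* $C$ is *$(\xi,\emptyset)$-thick* if it is nonempty. If $\nu=\max F$, then $C$ is *$(\xi,F)$-thick* if it has $(\xi,F\setminus\{\nu\})$-thick subsets $C_t$ $(t<\omega^\xi)$ such that $f_\nu[C_t]<f_\nu[C_{t'}]$ whenever $t<t'$.
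* $C$ is *$F$-rich* if it is $(\xi,F)$-thick for all $\xi<\delta$.
* $C$ is *$(\eta,F)$-large* if it has $F$-rich subsets $D_t$ $(t<\omega^\eta)$ that are *$F$-increasing*, meaning that $f_\nu[D_t]<f_\nu[D_{t'}]$ for all $t<t'$ and all $\nu\in F$.
* $C$ is *$\mathbf f$-positive* if it is $(\eta,F)$-large for all $\eta<\varepsilon$ and all finite $F\subseteq\mu$.

For the list consisting only of the identity, the positive sets are exactly the copies of $X$.

An *exhaustion* is an increasing sequence of finite sets $F_k$ with union $\mu$ and $0\in F_0$. Given one, we abbreviate $(\varepsilon_k,F_k)$-large to *$k$-large*. A *coideal* is an upward closed family of nonempty sets such that, whenever a member is split into finitely many pieces, some piece is a member.

**Lemma 2.**

(a) Thickness, richness and largeness persist when $\xi$, $\eta$ or $F$ is decreased. In particular, a set is positive if and only if it is $k$-large for infinitely many $k$.

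(b) For fixed parameters, each of the four properties defines a coideal that is analytic as a subset of $2^X$.

(c) If $C$ is $(\eta,F)$-large and $\nu\in F$, then $\operatorname{ot}f_\nu[C]\ge\omega^{\delta+\eta}$. If $C$ is positive, then $\operatorname{ot}f_\nu[C]\ge\omega^\alpha$ for every $\nu<\mu$.

(d) An $(\eta+\zeta,F)$-large set contains an $F$-increasing sequence of $(\eta,F)$-large sets of length $\omega^\zeta$.

*Proof.* (a) For thickness, use induction on $|F|$. To decrease $\xi$, truncate the witnessing sequence and apply the induction hypothesis to its members. To pass to $F'\subseteq F$, apply the induction hypothesis to every $C_t$ if $\max F\in F'$, and to $C_0$ otherwise. The other assertions follow.

(b) Upward closure is clear. Split a thick set into finitely many pieces. By induction on $|F|$, each witness $C_t$ meets some piece in a set that is thick for the smaller index set. By indivisibility, one piece works for a set of indices of type $\omega^\xi$, and that piece is thick. For richness, one piece works for cofinally many $\xi<\delta$, and (a) applies. Largeness follows from indivisibility again, and positivity from (a).

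Each definition uses only Borel conditions, countable intersections, and existential quantification over countable sequences of subsets of $X$. So the families are analytic.

(c) An $F$-rich set is $(\xi,\{\nu\})$-thick for every $\xi<\delta$. Its $f_\nu$-image therefore has type at least $\sup_{\xi<\delta}\omega^\xi=\omega^\delta$. The image of an $(\eta,F)$-large set contains an increasing $\omega^\eta$-sequence of such images. The second assertion follows by taking the supremum over $\eta$.

(d) Divide the index set $\omega^{\eta+\zeta}=\omega^\eta\cdot\omega^\zeta$ into consecutive intervals of type $\omega^\eta$. ∎

By (c), bounded sets are not positive. By (b), removing a bounded set therefore preserves positivity.

The next two lemmas extend parts (a) and (c) of [3, Proposition 3.1] to this setting.

**Lemma 3.** If $A$ is $(k+1)$-large, then $A\cap X_i$ is $k$-large for some $i\ge k$. Consequently, $A$ is positive if and only if, for every $k$, the set $A\cap X_i$ is $k$-large for infinitely many $i$.

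*Proof.* Since $\varepsilon_k+1\le\varepsilon_{k+1}$ and $0\in F_k$, Lemma 2(a) and (d) give $k$-large subsets $D_0<D_1$ of $A$. The set $D_0$ is bounded, so it meets only finitely many $X_i$. By Lemma 2(b), some $D_0\cap X_i$ is $k$-large. By Lemma 2(c), $i\ge k$. The last assertion follows using Lemma 2(a). ∎

A *condition* is a pair $(A,\mathbf f)$, where $\mathbf f$ is a list and $A$ is $\mathbf f$-positive. Put $(B,\mathbf g)\le(A,\mathbf f)$ if $B\subseteq^*A$ and $\mathbf f$ is an initial segment of $\mathbf g$.

**Lemma 4 (fusion).** Every decreasing sequence of conditions $(A_k,\mathbf f^k)_{k<\omega}$ has a lower bound.

*Proof.* Let $\mathbf f=\bigcup_k\mathbf f^k$. Choose an exhaustion for $\mathbf f$ with $F_k\subseteq\operatorname{dom}\mathbf f^k$. The set $A_0\cap\dots\cap A_k$ differs from $A_k$ by a bounded set, so it is $\mathbf f^k$-positive. By Lemmas 3 and 2(a), there are $i_0<i_1<\cdots$ such that
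$$B_k=A_0\cap\dots\cap A_k\cap X_{i_k}$$
is $(\varepsilon_k,F_k)$-large. Then $B=\bigcup_kB_k$ is $\mathbf f$-positive, and $B\subseteq^*A_k$ for every $k$. ∎

### 4.2 Bounding the height

The side conditions never force a map to have rank above $\alpha$. The reason is that finitely many of them, at a level $\xi<\delta$, together contribute only $\xi\cdot|F|<\delta$.

**Lemma 5.** If $A$ is $\mathbf f$-positive and $h\colon X\to\omega_1$, there is an $\mathbf f$-positive $B\subseteq A$ with $\operatorname{ot}h[B]<\omega^{\alpha+1}$.

*Proof.* Regard $h$ as a map into a countable successor ordinal $M$ with a compatible metric. For nonempty $C\subseteq X$, put $\|C\|=r(h[C])$, and call the diameter of $h[C]$ the *width* of $C$. Since $M$ is compact, every member of a coideal has subsets of arbitrarily small width in that coideal.

Say that a coideal $\mathcal P$ has *bound* $\sigma$ if every member has a subset $C\in\mathcal P$ with $\|C\|\le\sigma$.

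*Claim.* Suppose that $\mathcal P$ has bound $\sigma$, that $T$ is a well-order of countable type $\omega^\xi$, and that $D_t\in\mathcal P$ for $t\in T$. Then there are $T'\subseteq T$ of type $\omega^\xi$ and sets $D'_t\subseteq D_t$ in $\mathcal P$ $(t\in T')$ such that
$$\Big\|\bigcup_{t\in T'}D'_t\Big\|\le\sigma+\xi.$$

We prove the claim by induction on $\xi$. The case $\xi=0$ is the hypothesis. For $\xi>0$, write $T=\sum_{i<\omega}T_i$ with $\operatorname{ot}T_i=\omega^{\xi_i}$. Here every $\xi_i$ is the predecessor of $\xi$ if $\xi$ is a successor, and the $\xi_i$ increase strictly to $\xi$ otherwise.

For each $i$, partition $M$ into finitely many pieces of diameter less than $2^{-i}$. For $t\in T_i$, shrink $D_t$ within $\mathcal P$ so that its image lies in one piece. By indivisibility, the piece is the same on a subset of $T_i$ of full type. Apply the induction hypothesis to this subset. The resulting union $E_i$ has width less than $2^{-i}$, and $\|E_i\|\le\sigma+\xi_i<\sigma+\xi$.

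By Lemma 1(d), $\|\bigcup_{i\in I}E_i\|\le\sigma+\xi$ for some infinite $I$. The retained indices have type $\sum_{i\in I}\omega^{\xi_i}=\omega^\xi$. This proves the claim.

The coideal of nonempty sets has bound $0$. By the claim and induction on $|F|$, the $(\xi,F)$-thick sets have bound $\xi\cdot|F|$. This is less than $\delta$, because $\delta$ is a power of $\omega$.

Given an $F$-rich set, choose $\xi_j$ increasing to $\delta$ and $(\xi_j,F)$-thick subsets $C_j$ with widths tending to $0$ and $\|C_j\|<\delta$. The union of any infinitely many $C_j$ is $F$-rich. By Lemma 1(d), the $F$-rich sets have bound $\delta$. By the claim, the $(\eta,F)$-large sets then have bound $\delta+\eta$.

Finally, choose $k$-large sets $B_k\subseteq A$ with widths tending to $0$ and $\|B_k\|\le\delta+\varepsilon_k<\alpha$. By Lemma 1(d), some union $B$ of infinitely many $B_k$ has $\|B\|\le\alpha$. This set is positive, and Lemma 1(a) finishes the proof. ∎

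### 4.3 Controlling the predecessors

We use Sierpiński's theorem that a proper ideal on $\omega$ which contains the finite sets and has the Baire property is meagre. Indeed, by the topological zero-one law it is meagre or comeagre, and it is disjoint from its image under complementation. Coanalytic sets have the Baire property. See [2] for these facts.

**Lemma 6.** Let $(A,\mathbf f)$ be a condition and $\pi\colon X\to\omega$. At least one of the following holds.

(a) There is an $\mathbf f$-positive $B\subseteq A$ such that either $\pi$ is constant on $B$, or $\pi(x)=\pi(y)\Leftrightarrow q(x)=q(y)$ for all $x,y\in B$.

(b) There is $\chi\colon\omega\to\omega_1$ such that $A$ is positive for the list obtained by appending $\chi\circ\pi$ to $\mathbf f$.

If $\pi$ factors through $q$, then (a) holds.

*Proof.* Let $\mu$ be the length of $\mathbf f$, and fix an exhaustion $(F_k)$.

*Case 1: for every $k$, some fibre of $\pi$ meets $A$ in a $k$-large set.* By Lemma 3, this case occurs whenever $\pi$ factors through $q$.

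Apply Lemma 3 to a $(k+1)$-large intersection of $A$ with a fibre. We obtain $i_k\ge k$ and a $k$-large set $B_k\subseteq A\cap X_{i_k}$ on which $\pi$ has a constant value $y_k$. Choose an infinite $I\subseteq\omega$ on which $k\mapsto i_k$ is injective and $k\mapsto y_k$ is constant or injective. Then $B=\bigcup_{k\in I}B_k$ satisfies (a).

*Case 2: for some $n$, no fibre of $\pi$ meets $A$ in an $n$-large set.*

Let $k\ge n$. Since $\varepsilon$ is a power of $\omega$, we have $\varepsilon_n+\varepsilon_k<\varepsilon$. By Lemma 2(d), $A$ contains an $F_k$-increasing sequence of $(\varepsilon_n,F_k)$-large sets $D_{k,w}$ $(w<\omega^{\varepsilon_k})$. Put
$$\mathcal I_{k,w}=\{S\subseteq\omega: D_{k,w}\cap\pi^{-1}[S]\text{ is not }(\varepsilon_n,F_k)\text{-large}\}.$$
By Lemma 2(b), this is a proper coanalytic ideal. It contains all singletons, by the case assumption and because $F_n\subseteq F_k$. Hence it is meagre.

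Order the countable set
$$R=\{(k,w,t): n\le k<\omega,\ w<\omega^{\varepsilon_k},\ t<\omega^\delta\}$$
lexicographically. This is a well-order, which we identify with a countable ordinal. Consider the Polish space of functions $\chi\colon\omega\to R$, with $R$ discrete. For each $s\in R$, the map $\chi\mapsto\chi^{-1}\{s\}$ into $2^\omega$ is continuous and open, so preimages of meagre sets are meagre. By the Baire category theorem, there is $\chi$ with
$$\chi^{-1}\{(k,w,t)\}\notin\mathcal I_{k,w}\qquad\text{for all }(k,w,t)\in R.$$

Put $f_\mu=\chi\circ\pi$, and define
$$E_{k,w,t}=D_{k,w}\cap f_\mu^{-1}\{(k,w,t)\},\qquad C_{k,w}=\bigcup_{t<\omega^\delta}E_{k,w,t}.$$
Each $E_{k,w,t}$ is $(\varepsilon_n,F_k)$-large, and in particular $F_k$-rich. For each $\xi<\delta$, the sets $E_{k,w,t}$ with $t<\omega^\xi$ witness that $C_{k,w}$ is $(\xi,F_k\cup\{\mu\})$-thick. Thus $C_{k,w}$ is $(F_k\cup\{\mu\})$-rich.

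For fixed $k$, the sequence $(C_{k,w})_w$ is $F_k$-increasing, because $C_{k,w}\subseteq D_{k,w}$. It is also $\{\mu\}$-increasing, because every value of $f_\mu$ on $C_{k,w}$ begins with $(k,w)$. So $A$ is $(\varepsilon_k,F_k\cup\{\mu\})$-large for all $k\ge n$. This gives (b). ∎

### 4.4 The ultrafilter

Assume CH. There are then $\aleph_1$ subsets of $X$ and $\aleph_1$ maps $X\to\omega_1$. Starting from $(X,(\mathrm{id}))$, build a decreasing sequence of conditions $(A_\gamma,\mathbf f^\gamma)_{\gamma<\omega_1}$. Use Lemma 4 at limit stages. At successor stages, carry out all of the following tasks, one at a time.

1. For each $S\subseteq X$, pass to a positive subset of $S$ or of $X\setminus S$, using Lemma 2(b).
2. For each $h\colon X\to\omega_1$, pass to a set given by Lemma 5.
3. For each $\pi\colon X\to\omega$, pass to a set as in Lemma 6(a) if there is one. Otherwise extend the list as in Lemma 6(b).

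Let
$$U=\{S\subseteq X: A_\gamma\subseteq^*S\text{ for some }\gamma<\omega_1\}.$$
By task 1, $U$ is an ultrafilter. It contains no bounded set. By task 2, $\operatorname{ht}(U)\le\alpha$.

Suppose that $f$ occurs in one of the lists, and let $S\in U$. For all sufficiently large $\gamma$, the map $f$ occurs in $\mathbf f^\gamma$ and $S\cap A_\gamma$ is $\mathbf f^\gamma$-positive. By Lemma 2(c), $\operatorname{ot}f[S]\ge\omega^\alpha$. So every listed map has rank $\alpha$. In particular, $\operatorname{ht}(U)=\alpha$.

The ultrafilter $q(U)$ is nonprincipal. For each $a\colon\omega\to\omega$, alternative (a) was used for $a\circ q$. Hence $a$ is constant or injective on a member of $q(U)$. Thus $q(U)$ is selective.

Now consider any $\pi\colon X\to\omega$. If (a) was used for $\pi$, then $\pi(U)$ is principal or isomorphic to $q(U)$. If (b) was used, then
$$\operatorname{rk}_{\pi(U)}(\chi)=\operatorname{rk}_U(\chi\circ\pi)=\alpha,$$
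so $\pi(U)$ has height $\alpha$. This proves Theorem B(1). ∎

## 5. Predecessors that cannot be avoided

The following ZFC result extends Laflamme's observation about height $\omega+\omega$.

**Proposition 7.** Let $\alpha=\delta+\varepsilon+\tau$ be a countable limit ordinal. Here $\delta\ge\varepsilon$ are the first two terms of its Cantor normal form, written with repetitions, and $\tau\ge0$ is the sum of the remaining terms. Every ultrafilter $U$ of height $\alpha$ has a nonprincipal predecessor $V$ with
$$\tau\le\operatorname{ht}(V)\le\varepsilon+\tau.$$

*Proof.* By Theorem A, some map $f$ has rank $\alpha$. After changing it off a member of $U$ and composing with an order isomorphism, we may assume that
$$f=(u,v,w)\colon X\to\omega^\tau\times\omega^\varepsilon\times\omega^\delta,$$
where $X$ is the underlying set of $U$. The product is ordered lexicographically and has type $\omega^\alpha$.

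Split $\omega^\varepsilon$ into consecutive intervals $L_i$ $(i<\omega)$ of types $\omega^{\varepsilon_i}$, with $\varepsilon_i<\varepsilon$. Put $\pi(x)=(u(x),i)$ when $v(x)\in L_i$, and let $V=\pi(U)$.

The $f$-image of a fibre of $\pi$ has type at most $\omega^{\delta+\varepsilon_i}<\omega^\alpha$ for some $i$. So $V$ is nonprincipal. For $A\in U$ we have
$$\omega^\alpha=\operatorname{ot}f[A]\le\omega^{\delta+\varepsilon}\cdot\operatorname{ot}u[A],$$
so $\operatorname{rk}_U(u)\ge\tau$. Since $u$ factors through $\pi$, it follows that $\operatorname{ht}(V)\ge\tau$.

For $A\in U$, let
$$I_A=\{y:\operatorname{ot}w[A\cap\pi^{-1}\{y\}]=\omega^\delta\}.$$
We claim that $I_A\in V$. Otherwise $A'=A\setminus\pi^{-1}[I_A]$ belongs to $U$. The part of $f[A']$ over a pair $(t,i)$ has type at most $\omega^{\xi+\varepsilon_i}$ for some $\xi<\delta$. This is less than $\omega^\delta$, since $\varepsilon_i<\delta$. Summing over $i$, the part over $t$ has type at most $\omega^\delta$. Therefore
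$$\operatorname{ot}f[A']\le\omega^{\delta+\tau}<\omega^\alpha,$$
a contradiction.

Let $a$ be any map from $\omega^\tau\times\omega$ into $\omega_1$. For each $A\in U$, the image of $A$ under $(a\circ\pi,w)$ has lexicographic order type at least
$$\omega^\delta\cdot\operatorname{ot}a[I_A]\ge\omega^{\delta+\operatorname{rk}_V(a)}.$$
Hence $\delta+\operatorname{rk}_V(a)\le\operatorname{ht}(U)=\delta+\varepsilon+\tau$. Cancelling $\delta$ on the left gives $\operatorname{rk}_V(a)\le\varepsilon+\tau$. ∎

**Proof of Theorem B(2).** If $m\ge3$, then $\tau\ge\omega$ and $\varepsilon+\tau<\alpha$. Apply Proposition 7. ∎

**Proof of Corollary C.** Under CH, Theorem B(1) gives an ultrafilter of height $\omega+\omega$ whose nonprincipal predecessors have height $1$ or $\omega+\omega$. None has height $\omega$.

Now suppose that there are no P-points, which is consistent by Shelah's theorem [8]. Let $\operatorname{ht}(U)=\omega+\omega$. Proposition 7 gives a nonprincipal predecessor $V$ of height at most $\omega$. Since there are no P-points, there is a sequence $V_0=V$, $V_{n+1}=\pi_n(V_n)$, where $\pi_n$ is neither constant nor finite-to-one on any member of $V_n$. By [4, Lemma 3.2], an ultrafilter that begins such a sequence has a map of rank at least $\omega$. Thus $\operatorname{ht}(V)=\omega$. ∎

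## References

[1] J. E. Baumgartner, *Ultrafilters on ω*, J. Symbolic Logic 60 (1995), 624–639. arXiv:math/9311206.

[2] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[3] M. S. Kurilić, *Posets of copies of countable scattered linear orders*, arXiv:1303.2598.

[4] C. Laflamme, *A few special ordinal ultrafilters*, J. Symbolic Logic 61 (1996), 920–927. arXiv:math/9501208.

[5] S. Mazurkiewicz and W. Sierpiński, *Contribution à la topologie des ensembles dénombrables*, Fund. Math. 1 (1920), 17–27.

[6] A. Starosolski, *Cascades, order, and ultrafilters*, Ann. Pure Appl. Logic 165 (2014). arXiv:1201.2146.

[7] A. Starosolski, *Ordinal ultrafilters versus P-hierarchy*, Cent. Eur. J. Math. 12 (2014). arXiv:1201.2148.

[8] E. L. Wimmers, *The Shelah P-point independence theorem*, Israel J. Math. 43 (1982), 28–48.

Theorem numbers in [1], [3] and [4] refer to the arXiv versions.
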